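\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathcal B(X)}
\newcommand{\bbx}{\mathcal B_1(X)}
\newcommand{\wot}{\textnormal{\texttt{WOT}}}
\newcommand{\sot}{\textnormal{\texttt{SOT}}}
\newcommand{\sote}{\textnormal{\texttt{SOT}}\ensuremath{^*}}
\newcommand{\Ap}{\mathcal A_p}
\newcommand{\na}[1]{\Vert #1\Vert_{\mathcal A_p}}
\newcommand{\U}{\mathbf U}
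\newcommand{\K}{\mathbf K}
\newcommand{\St}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\pss}[2]{\langle #1,#2\rangle}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Roots of typical contractions]{Does a typical contraction embed into a $C_0$-semigroup?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A typical Hilbert space contraction, in the sense of Baire category, embeds into a $C_0$-semigroup when the Weak or the Strong Operator Topology is used. The case of the Strong$^*$ Operator Topology was left open by Eisner and M\'atrai. We show that the answer is negative there, and on every $\ell_p$, $1<p<\infty$: a typical contraction $T$ has no root of any order $k\geq2$. For $p>2$ this also holds for the Strong Operator Topology. The proof identifies the commutant of $T$ isometrically with an algebra of holomorphic functions on the unit disk, which is $H^\infty$ when $p=2$. We also show that every non-scalar operator commuting with $T$ has the same commutant as $T$.
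\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper the scalars are complex, and $X$ stands for one of the spaces $\ell_p$, $1<p<\infty$. We write $\bx$ for the algebra of bounded operators on $X$, and $\bbx$ for its closed unit ball, whose elements are the \emph{contractions}. Three Polish topologies on $\bbx$ will be mentioned: the Weak Operator Topology (\wot), the Strong Operator Topology (\sot), and the Strong$^*$ Operator Topology (\sote), for which $T_n\to T$ means that both $T_n\to T$ and $T_n^*\to T^*$ strongly. A property is \emph{typical} for one of these topologies if the contractions having it form a comeager set.

\smallskip
An operator $T$ is \emph{embeddable} if $T=U_1$ for some $C_0$-semigroup $(U_t)_{t\geq0}$ of bounded operators. In that case $T$ has a \emph{root} of every order $k$, namely $U_{1/k}$. We impose no bound on the norms of semigroups or roots. Embeddability is studied systematically in \cite{E1}, and it is hard to decide even for concrete operators; see \cite{FGOY} for recent work on Toeplitz operators.

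It is therefore natural to ask what happens typically. In ergodic theory the answer is positive: a generic measure-preserving transformation has roots of all orders \cite{Ki}, and even embeds into a flow \cite{RS}. On $\ell_2$, Eisner \cite{E2} proved that a \wot-typical contraction is unitary, hence embeddable. Eisner and M\'atrai \cite{EM} proved that an \sot-typical contraction is unitarily equivalent to the backward shift of infinite multiplicity, which is embeddable too. The case of \sote\ was left open in \cite{EM}, and to our knowledge it has not been decided since.

\smallskip
A good deal is known about \sote-typical contractions; see \cite{GMM2,GM,LL} for their dynamics and their local spectral theory. However, the usual obstruction to embeddability, a kernel or cokernel of finite non-zero dimension \cite{E1}, is absent. Indeed, for a typical $T$, all the operators $T-\lambda$ are one-to-one with dense range \cite[Section~7]{GMM1}.

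Our starting point is a theorem of Grivaux, Matheron and Menet \cite[Section~7]{GMM1}, obtained in their study of invariant subspaces: an \sote-typical contraction of $\ell_2$ commutes with no non-zero compact operator. Their argument has two parts. First, the relation $AT=TA$ is closed for \wot\ in $A$ and \sote\ in $T$, so that it can be projected along \wot-compact sets of operators $A$. Secondly, there is a dense set of ``triangular plus 1'' contractions whose commutants consist of multiplication operators. (For a related use of commutants among positive contractions, see \cite{Gi}.)

We push this method until it describes the whole commutant of a typical contraction, on every $\ell_p$. Since a root of $T$ commutes with $T$, this settles the embedding problem.

\subsection{Notations}
We denote by $\D$ the open unit disk, and by $\widehat\ph(m)$ the Taylor coefficients at $0$ of a holomorphic function $\ph$.

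\smallskip
- The commutant of $T\in\bx$ is $\{T\}':=\{A\in\bx;\ AT=TA\}$.

\smallskip
- A \emph{matrix} is an operator on one of the finite-dimensional spaces $\ell_p^d$. A matrix or a contraction is \emph{strict} if its norm is less than $1$.

\smallskip
- The canonical basis of $X$ is $(e_j)_{j\geq0}$, and $P_N$ is the canonical projection onto $E_N:=\operatorname{span}(e_0,\dots,e_N)$. A matrix $R$ on $E_N$ is also viewed as the operator $RP_N$ on $X$. On $\bbx$, the topology \sote\ is given by the seminorms $\Vert TP_N\Vert$ and $\Vert P_NT\Vert$.

\smallskip
- The compact space $(\bbx,\wot)$ is metrized by
\[
d(A,B):=\sum_{i,j\geq0}2^{-i-j-2}\,\vert\pss{e_i^*}{(A-B)e_j}\vert .
\]
For all contractions $A,B$ and all $N$,
\begin{equation}\label{metric}
d(A,B)\leq\Vert P_N(A-B)P_N\Vert+2^{1-N}.
\end{equation}

\section{Main results}

Our first result answers the question discussed above.

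\begin{theorem}\label{roots}
Let $X=\ell_p$, $1<p<\infty$. A typical $T\in(\bbx,\sote)$ has no root of any order $k\geq2$, and hence is not embeddable. More precisely, the direct sum of $n$ copies of $T$ has a root of order $k$ if and only if $k$ divides $n$.
\end{theorem}

The reason is the one that goes back to Halmos, Lumer and Sch\"affer \cite{HLS} for multiplication operators: the function $z$ has no holomorphic root on $\D$. To make it apply, we need the right algebra of functions. For $\ph$ holomorphic on $\D$, set
\[
\na\ph:=\sup\bigl\{\Vert\ph(R)\Vert;\ R\text{ a strict matrix on }\ell_p^d,\ d\geq1\bigr\},
\]
and let $\Ap$ be the algebra of all $\ph$ for which this is finite. By von Neumann's inequality, $\mathcal A_2=H^\infty(\D)$ isometrically.

\begin{theorem}\label{commutant}
Let $X=\ell_p$, $1<p<\infty$. For a typical $T\in(\bbx,\sote)$, the strong limit $\ph(T):=\lim_{r\to1^-}\ph(rT)$ exists for every $\ph\in\Ap$, and $\ph\mapsto\ph(T)$ is an isometric algebra isomorphism from $\Ap$ onto $\{T\}'$.
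\end{theorem}

The commutant does not grow when $T$ is replaced by a function of $T$, not even by $T^2$. This is in sharp contrast with the shift.

\begin{theorem}\label{rigid}
Let $X=\ell_p$, $1<p<\infty$. For a typical $T\in(\bbx,\sote)$, every non-scalar operator $S\in\{T\}'$ satisfies $\{S\}'=\{T\}'$.
\end{theorem}

One Hilbert space operator with this property was constructed by Ambrozie, Bra\v ci\v c, Kuzma and M\"uller \cite{ABKM}, in order to show that the commuting graph of $\mathcal B(\ell_2)$ is disconnected. Theorem~\ref{rigid} says that the property is typical on each $\ell_p$. It has the following consequences.

\begin{corollary}\label{conseq}
Let $X=\ell_p$, $1<p<\infty$. A typical $T\in(\bbx,\sote)$ has the following properties.
\begin{enumerate}[\rm (a)]
\item If $\ph\in\Ap$ is non-constant and vanishes somewhere in $\D$, then $\ph(T)$ is not embeddable. When $p=2$, a non-constant $\ph\in H^\infty(\D)$ gives an embeddable operator $\ph(T)$ if and only if it has no zero in $\D$.
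\item If $S_0=T,S_1,\dots,S_n$ are non-scalar operators, each commuting with the next one, then $S_n$ is not compact.
\end{enumerate}
\end{corollary}

Part (b) is a by-product. It shows that a typical contraction fails the hypothesis of Lomonosov's theorem, like the operator of \cite{HNRR}; this was asked in the last section of \cite{GMM1}.

\smallskip
It is proved in \cite[Section~5]{GMM1} that if $p>2$, then every \sote-comeager subset of $\mathcal B_1(\ell_p)$ is \sot-comeager. So we obtain at once:

\begin{corollary}\label{sotcor}
If $p>2$, all the statements above also hold for a typical $T\in(\mathcal B_1(\ell_p),\sot)$.
\end{corollary}

The table below collects the answers to the question in the title. A question mark is a case that we do not decide.

\medskip
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|}
\hline
 & $1<p<2$ & $p=2$ & $2<p<\infty$\\ \hline
\wot & ? & Yes \cite{E2} & ?\\ \hline
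\sot & ? & Yes \cite{EM} & No (Cor.~\ref{sotcor})\\ \hline
\sote & No (Thm~\ref{roots}) & No (Thm~\ref{roots}) & No (Thm~\ref{roots})\\ \hline
\end{tabular}

\smallskip
\textsc{Table 1.} Is a typical $T\in\mathcal B_1(\ell_p)$ embeddable?
\end{center}
\medskip

To carry a description of the commutant from a dense set of operators to a comeager one, we need $\ph(T)$ to depend continuously on the pair $(\ph,T)$. For $p\neq2$ this is the main difficulty, because no usable formula for $\na\ph$ is available. The natural guess, Matsaev's conjecture, is false in general \cite{Dr}; see \cite{Ar} for background. In Section~\ref{algebra} we show that one can nevertheless divide by $z^k$ in $\Ap$, at a cost linear in $k$. This yields the functional calculus of Section~\ref{calculus}. Theorem~\ref{commutant} is proved in Section~\ref{seccommutant} and Theorem~\ref{rigid} in Section~\ref{secrigid}. Theorem~\ref{roots} and Corollary~\ref{conseq} are deduced in Section~\ref{secroots}, and Section~\ref{questions} lists a few questions.

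\section{Some general properties of the algebra $\Ap$}\label{algebra}

Clearly $\Ap$ is a unital normed algebra containing the polynomials. Testing on $1\times1$ matrices gives $\Vert\ph\Vert_\infty\leq\na\ph$, and hence $\vert\widehat\ph(m)\vert\leq\na\ph$ for all $m$. We denote by $\U$ the closed unit ball of $\Ap$, with the topology of uniform convergence on compact subsets of $\D$.

\begin{lemma}\label{basic}
The space $\U$ is compact and metrizable. Moreover, $\Vert\ph(S)\Vert\leq\na\ph$ for every $\ph\in\Ap$ and every strict contraction $S\in\bx$.
\end{lemma}

\begin{proof}
The first assertion follows from Montel's theorem, since $\ph\mapsto\ph(R)$ is continuous for each strict matrix $R$. For the second, let $S_N:=P_NSP_N$. Then $S_N\to S$ strongly and $\Vert S_N\Vert\leq\Vert S\Vert<1$, so $\ph(S_N)\to\ph(S)$ strongly. The operator $\ph(S_N)$ is the $\ell_p$-direct sum of $\ph(S_N|_{E_N})$ and $\ph(0)I$, so its norm is at most $\na\ph$.
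\end{proof}

For $k\geq1$, define the \emph{$k$-th tail} of $\ph$ by
\[
\ph^{[k]}(z):=\sum_{m\geq k}\widehat\ph(m)\,z^{m-k}.
\]

\begin{proposition}\label{tail}
For every $\ph\in\Ap$ and every $k\geq1$, we have
\[
\na{\ph^{[k]}}\leq3(k+1)\,\na\ph .
\]
\end{proposition}

Given a matrix $R$, we shall build a larger one which applies $R$ according to a random clock. On an event of fixed probability, the clock loses exactly $k$ units of time. The construction is in the spirit of transference \cite{CW} and of decoupling by random selectors \cite{BT}.

\begin{proof}
Let $R$ be a strict matrix on $E=\ell_p^d$, and let $x\in E$ and $x^*\in E^*$ be unit vectors. Set $q:=1/(k+1)$ and fix an integer $n>k$. Equip $\Omega:=\{0,1\}^{\Z/n\Z}$ with the probability $\mathbb P$ for which the coordinates are independent and equal to $1$ with probability $q$. The shift $\tau$, defined by $(\tau\omega)_j=\omega_{j+1}$, is a bijection preserving $\mathbb P$.

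Let $h(\omega)$ be the least $j\in\{0,\dots,k-1\}$ such that $\omega_j=1$, with $h(\omega):=k$ if there is none. Then
\[
h(\omega)\leq h(\tau\omega)+1 .
\]
This is trivial if $h(\tau\omega)\geq k-1$; and if $h(\tau\omega)=j\leq k-2$, then $\omega_{j+1}=1$. So we may define an operator $V$ on $Y:=L_p(\Omega,\mathbb P;E)$ by
\[
(VF)(\omega):=R^{\,1+h(\tau\omega)-h(\omega)}F(\tau\omega).
\]
All exponents are non-negative, so $\Vert V\Vert\leq1$. As $Y$ is isometric to $\ell_p^{d2^n}$, it follows that $\Vert\ph(rV)\Vert\leq\na\ph$ for $0<r<1$. The exponents telescope under iteration:
\[
(V^mF)(\omega)=R^{\,m+h(\tau^m\omega)-h(\omega)}F(\tau^m\omega),\qquad m\geq0 .
\]

Take $F:=\mathbf 1_{\{\omega_0=1\}}\,x\in Y$ and $G:=\mathbf 1_{\{h=k\}}\,x^*\in Y^*$, which have norm at most $1$. The function $\omega\mapsto\pss{G(\omega)}{(V^mF)(\omega)}$ vanishes outside the event
\[
\{\omega_0=\dots=\omega_{k-1}=0,\ \omega_m=1\}.
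\]
On this event $h(\omega)=k$ and $h(\tau^m\omega)=0$, so the function equals $\pss{x^*}{R^{m-k}x}$. Let $M_n$ be the set of all $m\geq0$ that are not congruent modulo $n$ to any of $0,\dots,k-1$. The event has probability $q(1-q)^k$ if $m\in M_n$, and it is empty otherwise. Therefore
\[
q(1-q)^k\,\Bigl\vert\sum_{m\in M_n}\widehat\ph(m)\,r^m\pss{x^*}{R^{m-k}x}\Bigr\vert=\vert\pss{G}{\ph(rV)F}\vert\leq\na\ph .
\]
The terms of the series are dominated by $\na\ph\Vert R\Vert^{m-k}$. Letting $r\to1$ and $n\to\infty$, we get
\[
\vert\pss{x^*}{\ph^{[k]}(R)x}\vert\leq(k+1)\Bigl(1+\frac1k\Bigr)^k\na\ph\leq3(k+1)\,\na\ph .\qedhere
\]
\end{proof}

\section{A functional calculus for \sote-typical contractions}\label{calculus}

From now on, $\bbx$ carries the topology \sote\ unless otherwise stated. For a strict matrix $R$ on $E_N$ and $\delta>0$, set
\[
\V(N,R,\delta):=\bigl\{T\in\bbx;\ \Vert(T-R)P_N\Vert<\delta\ \text{ and }\ \Vert P_N(T-R)\Vert<\delta\bigr\}.
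\]

\begin{fact}\label{dense}
Every non-empty open subset of $\bbx$ contains a set $\V(N,R,\delta)$ in which $R$ is a strict matrix with $N+1$ distinct eigenvalues. One may take $N$ arbitrarily large and $\delta$ arbitrarily small.
\end{fact}

\begin{proof}
For some $T_0\in\bbx$, some $K$ and some $\delta>0$, the open set contains all contractions $T$ with $\Vert(T-T_0)P_K\Vert<3\delta$ and $\Vert P_K(T-T_0)\Vert<3\delta$. If $N\geq K$ is large enough, then $R_0:=P_NT_0P_N$ satisfies both inequalities with $\delta$ in place of $3\delta$. Any strict matrix $R$ on $E_N$ with distinct eigenvalues and $\Vert R-R_0\Vert<\delta$ will do.
\end{proof}

The next fact is the one on which the argument of \cite[Section~7]{GMM1} rests.

\begin{fact}\label{closed}
Let $T_n\to T$ for \sote\ and $A_n\to A$ for \wot, all these operators being contractions. Then $A_nT_n\to AT$ and $T_nA_n\to TA$ for \wot.
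\end{fact}

\begin{proof}
For unit vectors $x\in X$ and $x^*\in X^*$, we have
\begin{align*}
\vert\pss{x^*}{A_nT_nx}-\pss{x^*}{A_nTx}\vert&\leq\Vert(T_n-T)x\Vert,\\
\vert\pss{x^*}{T_nA_nx}-\pss{T^*x^*}{A_nx}\vert&\leq\Vert(T_n-T)^*x^*\Vert .\qedhere
\end{align*}
\end{proof}

For $k\geq1$ and $N\geq0$, define
\[
\theta_{k,N}(T):=3(k+1)\max\bigl(\Vert T^kP_N\Vert,\Vert P_NT^k\Vert\bigr).
\]
These functions are continuous on $\bbx$, because multiplication is jointly \sote-continuous on bounded sets. Hence
\[
\St:=\Bigl\{T\in\bbx;\ \inf_{k\geq1}\theta_{k,N}(T)=0\ \text{ for every }N\Bigr\}
\]
is a $G_\delta$ set. It contains all strict contractions, so it is dense. In particular, every comeager subset of $\St$ is comeager in $\bbx$.

\begin{proposition}\label{fc}
For $T\in\St$ and $\ph\in\Ap$, the strong limit $\ph(T):=\lim_{r\to1^-}\ph(rT)$ exists. Moreover:
\begin{enumerate}[\rm (a)]
\item the map $\ph\mapsto\ph(T)$ is a contractive unital algebra homomorphism from $\Ap$ into $\{T\}'$, which sends $z$ to $T$;
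\item the map $(\ph,T)\mapsto\ph(T)$ is continuous from $\U\times\St$ into $(\bbx,\sote)$.
\end{enumerate}
\end{proposition}

Of course, $\ph(T)$ is the sum of the usual power series when $T$ is strict.

\begin{proof}
We may assume that $\ph\in\U$. Write $\ph=s_k\ph+z^k\ph^{[k]}$, where $s_k\ph$ is the Taylor polynomial of $\ph$ of degree less than $k$. By Lemma~\ref{basic} and Proposition~\ref{tail}, we have $\Vert\ph^{[k]}(rT)\Vert\leq3(k+1)$ for $0<r<1$. Since $\ph^{[k]}(rT)$ commutes with $T$, this gives
\begin{equation}\label{approx}
\bigl\Vert(\ph-s_k\ph)(rT)P_N\bigr\Vert\leq\theta_{k,N}(T),\qquad
\bigl\Vert P_N(\ph-s_k\ph)(rT)\bigr\Vert\leq\theta_{k,N}(T).
\end{equation}
Hence
\[
\limsup_{r,r'\to1^-}\Vert(\ph(rT)-\ph(r'T))P_N\Vert\leq2\theta_{k,N}(T)
\]
for every $k$, and this upper limit is $0$ because $T\in\St$. As $\Vert\ph(rT)\Vert\leq1$, the strong limit exists and is a contraction. Part (a) follows from the corresponding identities for $rT$. Passing to the limit also shows that \eqref{approx} holds for $r=1$.

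To prove (b), let $(\ph_n,T_n)\to(\ph,T)$ in $\U\times\St$. For fixed $k$, we have $(s_k\ph_n)(T_n)\to(s_k\ph)(T)$ for \sote, and $\theta_{k,N}(T_n)\to\theta_{k,N}(T)$. By \eqref{approx},
\[
\limsup_{n\to\infty}\Vert(\ph_n(T_n)-\ph(T))P_N\Vert\leq2\theta_{k,N}(T),
\]
and the same holds with $P_N$ on the left. Take the infimum over $k$.
\end{proof}

The proofs in the next two sections share one pattern. We describe a set $\mathcal F\subseteq\St$ of unwanted operators as the projection of a closed set along a compact space, so that $\mathcal F$ is closed in $\St$. We then find a strict contraction outside $\mathcal F$ in each of the sets $\V(N,R,\delta)$ provided by Fact~\ref{dense}, so that $\mathcal F$ is nowhere dense in $\St$.

\section{The commutant of an \sote-typical contraction}\label{seccommutant}

Fix a sequence $(Q_i)_{i\geq1}$ of strict matrices, each with distinct eigenvalues, which for every $d$ contains a dense subset of the open unit ball of $\mathcal B(\ell_p^d)$. Then $\na\ph=\sup_i\Vert\ph(Q_i)\Vert$ for every $\ph$ holomorphic on $\D$.

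\subsection{The functional calculus is isometric}

\begin{proposition}\label{isometric}
A typical $T\in\St$ satisfies $\Vert\ph(T)\Vert=\na\ph$ for every $\ph\in\Ap$.
\end{proposition}

\begin{proof}
For $i,n\geq1$, let
\[
\mathcal F_{i,n}:=\bigl\{T\in\St;\ \exists\,\ph\in\U\ :\ \Vert\ph(T)\Vert\leq\Vert\ph(Q_i)\Vert-1/n\bigr\}.
\]
By Proposition~\ref{fc}, the function $(\ph,T)\mapsto\Vert\ph(T)\Vert$ is lower semicontinuous. Since $\U$ is compact, $\mathcal F_{i,n}$ is closed in $\St$. It is nowhere dense, because the strict contraction $R\oplus Q_i\oplus0$ lies in $\V(N,R,\delta)$ and not in $\mathcal F_{i,n}$. If $T\in\St$ belongs to none of these sets, then $\Vert\ph(T)\Vert\geq\sup_i\Vert\ph(Q_i)\Vert=\na\ph$ for all $\ph\in\U$. The result follows by homogeneity.
\end{proof}

\subsection{The functional calculus is onto}

We first link finitely many matrices and a shift, so that one holomorphic function governs all the diagonal blocks of any commuting operator. The resulting operator is ``triangular plus 1'' in a suitable basis, as in \cite{GMM1}. Its commutant is computed by the classical eigenvector argument; see \cite{SW}.

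Let $R_0,\dots,R_m$ be matrices of sizes $d_0,\dots,d_m$. Split $X$ as $H_0\oplus\dots\oplus H_m\oplus H_{m+1}$, where $H_0,\dots,H_m$ are spanned by consecutive blocks of basis vectors of lengths $d_0,\dots,d_m$, and $H_{m+1}$ by the remaining basis vectors. Let $\Pi_i$ be the canonical projection onto $H_i$. We let $R_i$ act on $H_i$, and we denote by $S$ the forward shift on $H_{m+1}$.

\begin{lemma}\label{link}
Assume that each $R_i$ has a cyclic vector, that $\max_i\Vert R_i\Vert<\rho<1$, and let $\delta>0$. There is a strict contraction $T$, lower triangular with respect to the decomposition above and with diagonal blocks $R_0,\dots,R_m,\rho S$, such that:
\begin{enumerate}[\rm (i)]
\item $\Vert T-R_0\oplus\dots\oplus R_m\oplus\rho S\Vert<\delta$;
\item for every $A\in\{T\}'$, there is a holomorphic function $\psi$ on $\rho\D$ with $\vert\psi\vert\leq\Vert A\Vert$ and $\Pi_iA|_{H_i}=\psi(R_i)$ for $i=0,\dots,m$.
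\end{enumerate}
\end{lemma}

\begin{proof}
For $i\leq m$, let $u_i\in H_i$ be cyclic for $R_i$. Let $u_i^*\in X^*$ vanish on the other blocks and satisfy $\pss{u_i^*}{R_i^ju_i}=0$ for $j<d_i-1$ and $\pss{u_i^*}{R_i^{d_i-1}u_i}=1$. Let $u_{m+1}$ be the first basis vector of $H_{m+1}$. Define
\[
Tx:=(R_0\oplus\dots\oplus R_m\oplus\rho S)x+\eta\sum_{i=0}^m\pss{u_i^*}{x}\,u_{i+1},
\]
with $\eta>0$ so small that $\Vert T\Vert<1$ and (i) holds.

The vectors
\[
u_0,R_0u_0,\dots,R_0^{d_0-1}u_0,\ \ \dots,\ \ u_m,\dots,R_m^{d_m-1}u_m,\ \ u_{m+1},Su_{m+1},S^2u_{m+1},\dots
\]
form an algebraic basis $(f_j)_{j\geq0}$ of the space $c_{00}$ of finitely supported vectors. By construction, $Tf_j$ is a linear combination of $f_0,\dots,f_{j+1}$ in which the coefficient of $f_{j+1}$ is non-zero. So $q\mapsto q(T)u_0$ is a bijection from $\C[z]$ onto $c_{00}$.

For $\lambda\in\rho\D$, define a linear form $k_\lambda$ on $c_{00}$ by $\pss{k_\lambda}{q(T)u_0}:=q(\lambda)$. Its value at any fixed vector is a polynomial in $\lambda$. Since $S^ju_{m+1}=\rho^{-j}T^ju_{m+1}$, we have
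\[
\pss{k_\lambda}{S^ju_{m+1}}=(\lambda/\rho)^j\,\pss{k_\lambda}{u_{m+1}},\qquad j\geq0 .
\]
Hence $k_\lambda$ extends to an element of $X^*$, and $\Vert k_\lambda\Vert$ is bounded on compact subsets of $\rho\D$. Also $k_\lambda\neq0$ and $T^*k_\lambda=\lambda k_\lambda$.

Let $A\in\{T\}'$, and choose polynomials $q_n$ with $q_n(T)u_0\to Au_0$. Then
\[
q_n(\lambda)=\pss{k_\lambda}{q_n(T)u_0}\longrightarrow\psi(\lambda):=\pss{k_\lambda}{Au_0}
\]
uniformly on compact subsets of $\rho\D$, so $\psi$ is holomorphic. If $x=s(T)u_0\in c_{00}$, then
\[
q_n(T)x=s(T)q_n(T)u_0\longrightarrow s(T)Au_0=Ax .
\]
Applying $k_\lambda$, we see that $A^*k_\lambda=\psi(\lambda)k_\lambda$, and so $\vert\psi(\lambda)\vert\leq\Vert A\Vert$. Finally, since $T$ is block triangular and $\Vert R_i\Vert<\rho$,
\[
\Pi_iA|_{H_i}=\lim_n\Pi_iq_n(T)|_{H_i}=\lim_nq_n(R_i)=\psi(R_i).\qedhere
\]
\end{proof}

The next lemma says that finitely many blocks are enough to test membership in $\U$ approximately.

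\begin{lemma}\label{finite}
Let $R$ be a strict matrix and let $\varepsilon>0$. There exist $m\geq1$ and $\rho<1$, with $\rho>\max(\Vert R\Vert,\Vert Q_1\Vert,\dots,\Vert Q_m\Vert)$, such that the following holds. If $\psi$ is holomorphic on $\rho\D$, with $\vert\psi\vert\leq1$ and $\Vert\psi(Q_i)\Vert\leq1$ for $i\leq m$, then $\Vert\psi(R)-\ph(R)\Vert<\varepsilon$ for some $\ph\in\U$.
\end{lemma}

\begin{proof}
For each $m$ choose an admissible radius $\rho_m$, in such a way that $\rho_m\to1$. Suppose that each pair $(m,\rho_m)$ has a counterexample $\psi_m$. By Montel's theorem, a subsequence of $(\psi_m)$ converges uniformly on compact subsets of $\D$ to a holomorphic function $\ph$. Then $\Vert\ph(Q_i)\Vert\leq1$ for all $i$, so $\ph\in\U$. But $\psi_m(R)\to\ph(R)$ along the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{commutant}]
By Propositions~\ref{fc} and~\ref{isometric}, only surjectivity remains to be proved. For $n\geq1$, let $\mathcal H_n$ be the set of all $T\in\St$ for which there is $A\in\bbx$ such that
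\[
AT=TA\qquad\text{and}\qquad d(A,\ph(T))\geq1/n\ \text{ for every }\ph\in\U .
\]
By Fact~\ref{closed} and Proposition~\ref{fc}, these conditions define a closed subset of $\St\times(\bbx,\wot)$. The second factor is compact, so $\mathcal H_n$ is closed in $\St$.

\begin{claim}\label{Hn}
The set $\mathcal H_n$ is nowhere dense in $\St$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{Hn}]
Consider a set $\V(N,R,\delta)$ as in Fact~\ref{dense}, with $2^{1-N}<1/(2n)$. Let $m$ and $\rho$ be given by Lemma~\ref{finite} for $\varepsilon:=1/(2n)$. Let $T$ be given by Lemma~\ref{link} for the matrices $R,Q_1,\dots,Q_m$, which are cyclic because they have distinct eigenvalues. Here $H_0=E_N$, and $T\in\V(N,R,\delta)$ by (i).

Let $A\in\{T\}'$ be a contraction, and let $\psi$ be as in (ii). Then $\vert\psi\vert\leq1$ and $\Vert\psi(Q_i)\Vert\leq1$ for $i\leq m$. So there is $\ph\in\U$ with $\Vert\psi(R)-\ph(R)\Vert<1/(2n)$. The compressions of $A$ and $\ph(T)$ to $E_N$ are $\psi(R)$ and $\ph(R)$. By \eqref{metric}, it follows that $d(A,\ph(T))<1/n$. Thus $T\notin\mathcal H_n$.
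\end{proof}

Now let $T\in\St\setminus\bigcup_n\mathcal H_n$. Every contraction $A\in\{T\}'$ lies in the \wot-closure of $\{\ph(T);\ \ph\in\U\}$. This set is compact by Proposition~\ref{fc}, so $A=\ph(T)$ for some $\ph\in\U$. The theorem follows by homogeneity.
\end{proof}

\section{Operators commuting with a function of $T$}\label{secrigid}

There are uncountably many functions $\ph$ to deal with in Theorem~\ref{rigid}, and they may identify any two eigenvalues of an approximating matrix. To keep the eigenvectors apart, we place each of them in the middle of a Jordan chain, and we give these chains very different lengths.

\begin{lemma}\label{chains}
Let $R$ be a diagonalizable strict matrix on $E_N$, let $\delta>0$, and let $\K\subseteq\U$ be a compact set of non-constant functions. There is a strict contraction $T\in\V(N,R,\delta)$ with the following property: if $\ph\in\K$ and $B\in\bx$ commutes with $\ph(T)$, then $P_NBP_N$ commutes with $R$.
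\end{lemma}

\begin{proof}
Let $v_0,\dots,v_N$ be a basis of $E_N$ with $Rv_i=\lambda_iv_i$. For $\ph\in\K$, let $n_i(\ph)\geq1$ be the order of the zero of $\ph-\ph(\lambda_i)$ at $\lambda_i$. The sets $\{\ph\in\K;\ n_i(\ph)\leq L\}$ are open in $\K$, increase with $L$, and cover $\K$. So there is an integer $L$ such that $n_i(\ph)\leq L$ for all $i$ and all $\ph\in\K$. Define $a_0:=1$ and $a_{i+1}:=L(a_i+1)$. Then
\begin{equation}\label{gaps}
L(a_i+1)\leq a_j\qquad\text{whenever }i<j .
\end{equation}

Set $w_{i,0}:=v_i$, and choose the vectors $w_{i,s}$, for $0\leq i\leq N$ and $1\leq\vert s\vert\leq a_i$, to be distinct basis vectors $e_l$ with $l>N$. Let $W_i:=\operatorname{span}\{w_{i,s};\ \vert s\vert\leq a_i\}$, and let $W$ be the closed span of the unused basis vectors $e_l$, $l>N$. Then
\[
X=W_0\oplus\dots\oplus W_N\oplus W .
\]
Define operators $D$ and $Z$, both vanishing on $W$, by
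\[
Dw_{i,s}:=\lambda_iw_{i,s},\qquad Zw_{i,s}:=w_{i,s+1}\quad(s<a_i),\qquad Zw_{i,a_i}:=0 .
\]
The operator $D$ is the $\ell_p$-direct sum of $R$ and a diagonal operator, and $\Vert D\Vert=\Vert R\Vert<1$. So $T:=D+\eta Z$ is a strict contraction in $\V(N,R,\delta)$ if $\eta>0$ is small enough.

Let $\ph\in\K$, and write $n_i:=n_i(\ph)$ and $Z_i:=Z|_{W_i}$. All summands of $X$ are $T$-invariant, and Taylor's formula gives
\[
\ph(T)|_{W_i}=\ph(\lambda_i)I+M_i,\qquad M_i=Z_i^{n_i}G_i,
\]
where $G_i$ is an invertible polynomial in $Z_i$. In particular, $M_i^t$ and $Z_i^{tn_i}$ have the same range and the same kernel, for every $t\geq1$.

Let $B$ commute with $\ph(T)$, and fix $i\neq j$. Let $C:W_i\to W_j$ be the corresponding block of $B$. It intertwines $\ph(T)|_{W_i}$ and $\ph(T)|_{W_j}$. The $v_j$-coordinate of $P_NBv_i$ is the $w_{j,0}$-coordinate of $Cv_i$, and we show that it is zero.

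If $\ph(\lambda_i)\neq\ph(\lambda_j)$, the two restrictions have disjoint spectra, so $C=0$. Otherwise $CM_i=M_jC$, and we distinguish two cases.

\smallskip
\emph{Case 1: $i>j$.} Take $t:=a_j+1$. By \eqref{gaps} we have $tn_i\leq a_i$, so $v_i=Z_i^{a_i}w_{i,-a_i}$ belongs to $\Ran M_i^t$. Hence
\[
Cv_i\in\Ran M_j^t\subseteq\Ran Z_j^{a_j+1}=\operatorname{span}\{w_{j,s};\ s\geq1\}.
\]

\emph{Case 2: $i<j$.} Take $t:=a_i+1$. Then $M_i^tv_i=0$, and $tn_j\leq a_j$ by \eqref{gaps}. Hence
\[
Cv_i\in\ker M_j^t\subseteq\ker Z_j^{a_j}=\operatorname{span}\{w_{j,s};\ s\geq1\}.
\]

Thus $P_NBP_N$ is diagonal in the basis $(v_i)$, and so it commutes with $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
The sets
\[
\K_n:=\Bigl\{\ph\in\U;\ \max_{1\leq m\leq n}\vert\widehat\ph(m)\vert\geq1/n\Bigr\}
\]
are compact and increasing, and their union is the set of non-constant functions in $\U$. Let $\mathcal J_n$ be the set of all $T\in\St$ for which there are $\ph\in\K_n$ and $B\in\bbx$ such that
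\[
B\ph(T)=\ph(T)B\qquad\text{and}\qquad d(BT,TB)\geq1/n .
\]
By Proposition~\ref{fc} and Fact~\ref{closed}, these conditions define a closed subset of $\St\times\K_n\times(\bbx,\wot)$. Hence $\mathcal J_n$ is closed in $\St$.

Consider a set $\V(N,R,\delta)$ as in Fact~\ref{dense}, with $2\delta+2^{1-N}<1/n$. Let $T$ be given by Lemma~\ref{chains} for $\K:=\K_n$. If a contraction $B$ commutes with $\ph(T)$ for some $\ph\in\K_n$, then $P_NBP_N$ commutes with $R$, and so
\[
P_N(BT-TB)P_N=P_NB(T-R)P_N-P_N(T-R)BP_N .
\]
This operator has norm less than $2\delta$, and \eqref{metric} gives $d(BT,TB)<1/n$. So $T\notin\mathcal J_n$, and $\mathcal J_n$ is nowhere dense in $\St$.

Now let $T\in\St\setminus\bigcup_n\mathcal J_n$ satisfy the conclusion of Theorem~\ref{commutant}, and let $S\in\{T\}'$ be non-scalar. After scaling, $S=\ph(T)$ with $\ph\in\K_n$ for all large $n$. Every contraction $B\in\{S\}'$ then satisfies $d(BT,TB)=0$. So $\{S\}'\subseteq\{T\}'$. The reverse inclusion holds because $\{T\}'$ is commutative.
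\end{proof}

\section{Roots and semigroups}\label{secroots}

In this section, $T\in\St$ is any operator satisfying the conclusions of Theorems~\ref{commutant} and~\ref{rigid}. These operators form a comeager subset of $\bbx$.

\begin{proof}[Proof of Theorem~\ref{roots}]
Let $T^{(n)}$ be the direct sum of $n$ copies of $T$, and suppose that $A^k=T^{(n)}$. Then $A$ commutes with $T^{(n)}$, so the entries of the operator matrix $A$ belong to $\{T\}'$. By Theorem~\ref{commutant}, there is an $n\times n$ matrix $\Phi$ with entries in $\Ap$ such that $\Phi(z)^k=zI_n$ on $\D$. Hence
\[
(\det\Phi(z))^k=z^n .
\]
Comparing the orders of the zeros at $0$, we see that $k$ divides $n$. For $n=1$, this shows that $T$ has no root of order $k\geq2$, and so is not embeddable.

Conversely, the operator $(x_1,\dots,x_k)\mapsto(Tx_k,x_1,\dots,x_{k-1})$ is a root of order $k$ of $T^{(k)}$. Taking direct sums gives a root of order $k$ of $T^{(n)}$ whenever $k$ divides $n$.
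\end{proof}

\begin{proof}[Proof of Corollary~\ref{conseq}]
(a) Let $\ph\in\Ap$ be non-constant, so that $\ph(T)$ is non-scalar. Any root of order $k$ of $\ph(T)$ belongs to $\{\ph(T)\}'=\{T\}'$. It is therefore of the form $\psi(T)$, with $\psi^k=\ph$. If $\ph$ has a zero of order $m\geq1$, this is impossible for $k>m$. So $\ph(T)$ is not embeddable.

Suppose now that $p=2$ and that $\ph\in H^\infty(\D)$ has no zero. Write $\ph=e^g$ with $g$ holomorphic, and set $\ph_t:=e^{tg}$ for $t\geq0$. Since $\vert\ph_t\vert=\vert\ph\vert^t$, the functions $\ph_t$ are bounded in $\mathcal A_2=H^\infty(\D)$ when $t$ stays in a bounded interval. They also depend continuously on $t$ for uniform convergence on compact sets. By Proposition~\ref{fc}, $(\ph_t(T))_{t\geq0}$ is a $C_0$-semigroup, and its value at $t=1$ is $\ph(T)$.

\smallskip
(b) By Theorem~\ref{rigid} and induction, $\{S_i\}'=\{T\}'$ for every $i$. So $S_n=\ph(T)$ for some non-constant $\ph\in\Ap$. Let $\lambda\in\D$. If $S_n-\ph(\lambda)$ were invertible, its inverse would belong to $\{T\}'$, and $\ph-\ph(\lambda)$ would be invertible in $\Ap$. This is impossible, since that function vanishes at $\lambda$. Hence the spectrum of $S_n$ contains the non-empty open set $\ph(\D)$, and $S_n$ is not compact.
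\end{proof}

\section{Further remarks and questions}\label{questions}

Fact~\ref{closed} uses the strong convergence of the adjoints, so our proofs do not apply directly to \sot\ or \wot. For $p=2$ the conclusion is indeed false for these topologies. For $p\neq2$, our results pass to any topology having the same comeager sets as \sote; see \cite{GMM3} for a study of this condition.

\begin{question}
Let $1<p<2$. Does a typical $T\in(\mathcal B_1(\ell_p),\sot)$ have a square root? What happens on $c_0$?
\end{question}

The converse statement in Corollary~\ref{conseq}(a) relies on the equality $\mathcal A_2=H^\infty(\D)$.

\begin{question}
Let $p\neq2$, and let $T\in(\mathcal B_1(\ell_p),\sote)$ be typical. For which zero-free functions $\ph\in\Ap$ is $\ph(T)$ embeddable?
\end{question}

Finally, our constructions insert prescribed matrices as direct summands, without increasing the norm. This is a special feature of $\ell_p$-sums.

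\begin{question}
Is there an infinite-dimensional separable reflexive Banach space on which an \sote-typical contraction has a square root?
\end{question}

\end{document}
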